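# Compactness and Poincaré inequalities for Bourgain–Brezis–Mironescu energies with arbitrary kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which kernels satisfy the compactness theorem and the Poincaré inequality of Bourgain–Brezis–Mironescu and Ponce, for every exponent $1<q<\infty$. The kernels may be non-radial or singular. A single Fourier-analytic number $\Lambda_q$ decides both questions, in all $L^p$, $1\le p<\infty$, at once. For radial kernels we prove both theorems in general ball Banach function spaces, where only the fractional kernel had been treated.

## 1. Introduction

Let $\rho_n$ be even Borel probability measures on $\mathbb R^N\setminus\{0\}$ with $\rho_n(|h|>\delta)\to0$ for every $\delta>0$. Let $\Omega$ be a bounded domain and $1\le q<\infty$. For a real Borel function $f$ on $\Omega$ put
$$D_nf(x)=D_{n,q}f(x)=\Big(\int_{x+h\in\Omega}\frac{|f(x+h)-f(x)|^q}{|h|^q}\,d\rho_n(h)\Big)^{1/q}.$$
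Thus $\|D_nf\|_{L^q}^q$ is the Bourgain–Brezis–Mironescu energy, for which evenness is no restriction. For a function space $X$ on $\Omega$ we study two properties.

**(C)** Every sequence with $\sup_n(\|f_n\|_X+\|D_nf_n\|_X)<\infty$ is relatively compact in $X$.

**(P)** There are $C,n_0$ such that $\|f-f_\Omega\|_X\le C\|D_nf\|_X$ for all $f\in X$ and $n\ge n_0$.

### Known results

- Bourgain, Brezis and Mironescu [2] proved (C) in $L^q$ for radially nonincreasing kernels. They also gave a counterexample with general kernels for $N=1$.
- Ponce [14] proved (C) and (P) in $L^q$ on Lipschitz domains for all radial kernels when $N\ge2$. For $N=1$ he gave a sufficient condition. See [10] for radial kernels on general open sets.
- For non-radial kernels, Gennaioli and Stefani [4] found necessary and sufficient conditions for convergence of the energies. Their local compactness theorem for Sobolev limits covers dilates of one fixed density. In [15], compactness is taken as a hypothesis on the kernels.
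- Lin, Yang, Yuan and Zhang [11] proved (C) and (P) in ball Banach function spaces for the fractional kernels $c(1-s_n)|h|^{q(1-s_n)-N}1_{|h|<R}$. They assume that $X'$ has absolutely continuous norm and that the maximal operator $M$ is bounded on $(X^{1/r})'$ for some $r\ge1$.

To my knowledge no characterization of (C) or (P) was known, apart from what Plancherel's theorem gives for $q=2$ and $X=L^2$ away from the boundary.

### New results

Put $v_\xi(h)=|e^{i\xi\cdot h}-1|/|h|$ and
$$\lambda_n(R)=\inf_\mu\int\Big(\int v_\xi(h)^2\,d\mu(\xi)\Big)^{q/2}d\rho_n(h),\qquad \Lambda_q=\lim_{R\to\infty}\liminf_{n\to\infty}\lambda_n(R),$$
where $\mu$ runs over finitely supported probability measures on $\{|\xi|\ge R\}$. For $q\le2$, Jensen's inequality reduces the infimum to single frequencies:
$$\Lambda_q=\liminf_{n\to\infty,\ |\xi|\to\infty}\int\frac{|e^{i\xi\cdot h}-1|^q}{|h|^q}\,d\rho_n(h)\qquad(q\le2).\tag{1}$$

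Call a rearrangement-invariant Banach function space $X$ on $\Omega$ *admissible* if there are $b>1$ and $\vartheta<1$ with $\|f^*(b\,\cdot)\|\le\vartheta\|f^*\|$ for all $f\in X$. The norms are those of the representation of $X$ on $(0,|\Omega|)$; see [1]. This is the Boyd index condition that keeps $X$ away from $L^\infty$. Examples are $L^p$ for $1\le p<\infty$, Lorentz spaces $L^{p,r}$ for $1<p<\infty$, and $\Delta_2$ Orlicz spaces.

**Theorem A (arbitrary kernels).** *Let $N\ge1$ and $1<q<\infty$. Let $\Omega$ be a bounded $C^1$ domain and let $X$ be admissible. Then*
$$\mathrm{(P)}\iff\Lambda_q>0,\qquad\qquad\mathrm{(C)}\iff\Lambda_q=\infty.$$
*The same holds on bounded Lipschitz domains if $\liminf_n\rho_n(h/|h|\in U)>0$ for every nonempty open $U\subset S^{N-1}$.*

So neither property depends on $X$. For $1<q\le2$, plane waves are the only obstruction. For every $q>2$, testing plane waves alone gives the wrong answer (Section 7).

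**Theorem B (radial kernels, general spaces).** *Let $N\ge2$ and $1\le q<\infty$. Let $\Omega$ be a bounded Lipschitz domain and let the $\rho_n$ be rotation invariant. If $X$ is a ball Banach function space on $\mathbb R^N$ and $M$ is bounded on $X'$, then (C) and (P) hold in $X(\Omega)$.*

This is Ponce's full theorem in the setting of [11], under a weaker hypothesis on $X$. It covers, for example, $L^p(w)$ with $w\in A_p$ and $1\le p<\infty$.

The main tool for Theorem A is a dimension-free isoperimetric inequality. Let $\Gamma$ be a torus or a finite abelian group, with Haar probability measure. Let $\nu$ be a countable sum of finite even measures on $\Gamma$. Put
$$\nabla F(x)=\Big(\int (F(x)-F(x+h))_+^q\,d\nu(h)\Big)^{1/q},\qquad \lambda(\nu)=\inf_\mu\int\Big(\sum_\chi\mu_\chi|\chi(h)-1|^2\Big)^{q/2}d\nu(h),$$
where $\mu$ runs over finitely supported probability measures on the nontrivial characters.

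**Theorem C.** *If $1<q<\infty$ and $0\le F\le1$, then $\ \lambda(\nu)^{1/q}\operatorname{Var}F\le C_q\int_\Gamma\nabla F$.*

The case $q=2$ is a form of Buser's inequality for abelian Cayley graphs [8, 13].

For $q=1$ and non-radial kernels I do not obtain an exact characterization. Section 6 gives necessary and sufficient conditions that differ by a logarithmic factor in the integrand. It also improves the $O(\sqrt d)$ approximation [13] for sparsest cut in abelian Cayley graphs of degree $d$ to $O(\log d)$.

## 2. Proof of Theorem C

The main step writes the derivative of a semigroup as a random linear combination of increments, all based at one point. This idea goes back to Maurey and Pisier, and on the discrete cube to Ivanisvili, van Handel and Volberg [7]. One-sided gradients were used by Talagrand.

**Step 1: $\nu$ finite and $1<q\le2$.** Put $a_0=1$. If $q<2$, let $a_k=|k|^{-1-q}$ for $k\ne0$. If $q=2$, let $a_{\pm1}=1$ and $a_k=0$ for $|k|\ge2$.

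Let $\Pi_t$ be a Poisson point process on $\mathbb Z\times\Gamma$ with finite intensity $t\,a\otimes\nu$. Set
$$Z_t=\sum_{(k,h)\in\Pi_t}kh,\qquad P_tF(x)=\mathbb EF(x+Z_t).$$
Then $P_t=e^{t\mathcal A}$, where
$$\mathcal AF(x)=2\sum_{k\ge1}a_k\int\big(F(x+kh)-F(x)\big)\,d\nu(h).$$
On characters, $P_t\chi=e^{-t\psi(\chi)}\chi$ with
$$\psi(\chi)=2\int\sum_{k\ge1}a_k\big(1-\operatorname{Re}\chi(h)^k\big)\,d\nu\ \ge\ c\int|\chi(h)-1|^q\,d\nu.\tag{2}$$
For the inequality, write $\chi(h)=e^{i\theta}$ with $|\theta|\le\pi$ and keep the terms $k\le\pi/|\theta|$.

Let $g(x,h)=(F(x)-F(x+h))_+$, so that $F(y+h)-F(y)=g(y+h,-h)-g(y,h)$. Telescoping and the evenness of $\nu$ give
$$\mathcal AF(x)=\sum_{j\in\mathbb Z}\beta_j\int g(x+jh,h)\,d\nu(h),\qquad \beta_{-j-1}=-\beta_j=2\sum_{k>j}a_k\quad(j\ge0).$$
The series $\sum\beta_j$ converges absolutely because $q>1$, and its sum is $0$. Write $\beta_j=a_jc_j$, with $c_j=0$ when $a_j=0$. Then $|c_j|\le4(1+|j|)$, and for every $T>0$,
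$$\sum_{1+|j|\le T}a_jc_j^2\le C_qT^{2-q},\qquad\sum_{1+|j|>T}a_j|c_j|\le C_qT^{1-q}.\tag{3}$$

The Mecke formula [9, Theorem 4.1] says that a Poisson process $\Pi$ of intensity $m$ satisfies $\mathbb E\sum_{z\in\Pi}\Phi(z,\Pi)=\int\mathbb E\Phi(z,\Pi+\delta_z)\,dm(z)$. It gives
$$t\,P_t\mathcal AF(x)=\mathbb E\,W(x+Z_t),\qquad W(y):=\sum_{(j,h)\in\Pi_t}c_j\,g(y,h).$$
Integrate in $x$ for each realization of $\Pi_t$. Translation invariance gives
$$t\|P_t\mathcal AF\|_1\le\int_\Gamma\mathbb E|W(y)|\,dy.$$

Fix $y$ and put $\sigma=t^{1/q}\nabla F(y)$. If $\sigma=0$, then $W(y)=0$ almost surely. Otherwise split $W(y)=W_1+W_2$, where $W_1$ collects the terms with $(1+|j|)g(y,h)\le\sigma$. By (3),
$$\operatorname{Var}W_1\le C_qt\int(\sigma/g)^{2-q}g^2\,d\nu=C_q\sigma^2,\qquad \mathbb E|W_2|\le C_qt\int(\sigma/g)^{1-q}g\,d\nu=C_q\sigma.$$
Since $\sum\beta_j=0$, we have $\mathbb EW(y)=0$. Hence $\mathbb E|W(y)|\le(\operatorname{Var}W_1)^{1/2}+2\mathbb E|W_2|\le C_q\sigma$.

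Integration in time now gives $\|F-P_tF\|_1\le C_qt^{1/q}\int\nabla F$. As $0\le F\le1$,
$$\sum_\chi\big(1-e^{-t\psi(\chi)}\big)|\hat F(\chi)|^2=\int F\,(F-P_tF)\le C_qt^{1/q}\int\nabla F.$$
Suppose that $\int|\chi-1|^qd\nu\ge\ell>0$ for all $\chi$ in a set $S$. Taking $t=1/\ell$ and using (2), we obtain
$$\ell^{1/q}\sum_{\chi\in S}|\hat F(\chi)|^2\le C_q\int\nabla F.\tag{4}$$

**Step 2: the general case.** It suffices to prove (4) for every $0<\ell<\lambda(\nu)$ and every finite set $S$ of nontrivial characters.

Let $\nu_k\uparrow\nu$ be finite even measures. The functions $\mu\mapsto\int(\sum\mu_\chi|\chi-1|^2)^{q/2}d\nu_k$ are continuous on the compact simplex over $S$ and increase with $k$. So one of them exceeds $\ell$ everywhere. We replace $\nu$ by that $\nu_k$. For $q\le2$, Step 1 now applies.

For $q>2$, apply the minimax theorem to the bilinear form $\int\sum\mu_\chi|\chi-1|^2w\,d\nu$. Here $w\ge0$ ranges over the weakly compact unit ball of $L^{(q/2)'}(\nu)$. We obtain one such $w$ with
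$$\int|\chi-1|^2w\,d\nu\ge\ell^{2/q}\quad\text{for all }\chi\in S.$$
After symmetrizing, $w$ is even. Apply Step 1 with exponent $2$ to the finite measure $w\nu$. Hölder's inequality gives $(\int g^2w\,d\nu)^{1/2}\le\nabla F$, and (4) follows. ∎

## 3. Localization

Define $D_n^+F$ like $D_nF$, with $(F(x)-F(x+h))_+$ in place of the absolute value. Evenness and Hölder's inequality give
$$\int_\Omega D_{n,1}F=2\int_\Omega D^+_{n,1}F\le2\int_\Omega D_n^+F.\tag{5}$$

In this section we assume $\Lambda_q>0$. Choose $R_0$ with $\liminf_n\lambda_n(R_0)>0$. For a unit vector $e$ we have $v_{R_0e}(h)\le R_0|e\cdot h|/|h|$. So there is $\kappa>0$ such that $\int|e\cdot h|/|h|\,d\rho_n\ge3\kappa$ for all large $n$ and all $e$. Consequently
$$\rho_n\big(|e\cdot h|\ge\kappa|h|\big)\ge2\kappa.\tag{6}$$

**Proposition 1.** *There are $C,L$, depending only on $N,q,\kappa$, with the following property. For each $A\in(0,\Lambda_q)$, all $\delta\le\delta(A)$ and all $n\ge n(A,\delta)$,*
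$$\int_B|F-F_B|^2\le CA^{-1/q}\int_{LB}D_n^+F$$
*whenever $0\le F\le1$ and $B$ is a ball of radius $\delta$ with $LB\subset\Omega$.*

A cutoff would introduce an error that the energy does not control. Instead we periodize $F$ along a lattice of its own almost-periods.

*Proof.* Let $B=B(0,\delta)$ and assume $I:=\int_{LB}D_n^+F<\infty$. We take $L=L(N,\kappa)$ so large that all points at which $F$ is evaluated below lie in $LB$.

Choose $R$ with $\liminf_n\lambda_n(R)>A$, and let $\delta\le\min(\pi/R,A^{-1/q})$. Let $\rho'$ be the restriction of $\rho_n$ to $\{|h|\le\delta\}$. Outside this set $v_\xi\le2/\delta$. So for large $n$, the quantity $\lambda_n(R)$ computed with $\rho'$ is at least $A$, and (6) holds for $\rho'$ with right side $\kappa$.

*The lattice.* Put
$$E(h)=|h|^{-1}\int_{\{x,\,x+h\in LB\}}|F(x+h)-F(x)|\,dx.$$
As in (5), $\int E\,d\rho'\le2I$. Hence $\rho'(E>4I/\kappa)\le\kappa/2$. Using (6), choose successively $h_1,\dots,h_N\neq0$ with
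$$|h_i|\le\delta,\qquad E(h_i)\le4I/\kappa,\qquad\operatorname{dist}\big(h_i,\operatorname{span}(h_1,\dots,h_{i-1})\big)\ge\kappa|h_i|.$$
Choose integers $k_i\ge1$ such that $z_i=k_ih_i$ satisfies $\delta\le|z_i|\le2\delta$. The matrix $T$ with columns $z_i$ has $\|T\|\le C\delta$ and $|\det T|\ge(\kappa\delta)^N$. So $\|T^{-1}\|\le C/\delta$.

Let $\mathcal L=T\mathbb Z^N$ and $\Gamma=\mathbb R^N/\mathcal L$. Every nontrivial character $e^{i\xi\cdot x}$ of $\Gamma$ has $|\xi\cdot z_i|\ge2\pi$ for some $i$, so $|\xi|\ge\pi/\delta\ge R$. The image $\nu$ of $|h|^{-q}\rho'$ in $\Gamma$ therefore satisfies $\lambda(\nu)\ge A$.

*Periodization.* Let $\eta(x)=\prod_i(1-|(T^{-1}x)_i|)_+$. This function is $C/\delta$-Lipschitz, and $\sum_{z\in\mathcal L}\eta(x+z)=1$. Define $\tilde F:\Gamma\to[0,1]$ by
$$\tilde F(x)=\sum_{z\in\mathcal L}\eta(x+z)F(x+z).$$
Let $Q=T[0,1)^N$ and $V=B\cup Q$. For $x\in V$ and $|h|\le\delta$, only $z$ in a set $\mathcal L_0=\{Tm:|m|_\infty\le C\}$ contribute to $\tilde F(x)$ and $\tilde F(x+h)$. Put
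$$H(x)=\sum_{z\in\mathcal L_0}|F(x+z)-F(x)|.$$
Then $|\tilde F-F|\le H$ on $V$. Telescoping in steps $\pm h_i$ gives
$$\int_VH\le C\sum_ik_i|h_i|E(h_i)\le C\delta I.$$

For $x\in V$ and $|h|\le\delta$,
$$\begin{aligned}\tilde F(x)-\tilde F(x+h)={}&\sum_{z\in\mathcal L_0}\eta(x+z+h)\,[F(x+z)-F(x+z+h)]\\&+\sum_{z\in\mathcal L_0}[\eta(x+z)-\eta(x+z+h)]\,[F(x+z)-F(x)].\end{aligned}$$
Hence $\nabla\tilde F(x)\le\sum_{z\in\mathcal L_0}D_n^+F(x+z)+C\delta^{-1}H(x)$, and so $\int_Q\nabla\tilde F\le CI$.

Theorem C gives $\int_Q|\tilde F-c|^2\le CA^{-1/q}I$, where $c$ is the mean of $\tilde F$. The ball $B$ is covered by boundedly many lattice translates of $Q$. Therefore
$$\int_B|F-F_B|^2\le2\int_B|\tilde F-c|^2+2\int_BH\le C(A^{-1/q}+\delta)I\le CA^{-1/q}I.\qquad∎$$

The next lemma adapts Ponce's boundary estimate [14]. Write $\Omega_t=\{x:\operatorname{dist}(x,\Omega^c)\ge t\}$.

**Lemma 2.** *Let $\Omega$ be as in Theorem A. There are $C,\gamma>0$ such that, for small $\delta$, $n\ge n(\delta)$, $0\le F\le1$ and $c\in[0,1]$,*
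$$\int_\Omega|F-c|^2\le C\int_{\Omega_{\gamma\delta}}|F-c|^2+C\delta\int_\Omega D_n^+F.$$

*Proof.* For each $a\in\partial\Omega$ there are $r,\gamma>0$ and $U\subset S^{N-1}$ such that $\liminf_n\rho_n(h/|h|\in U)>0$ and
$$B(x+t\omega,\gamma t)\subset\Omega\qquad\text{for }x\in\Omega\cap B(a,r),\ \omega\in U,\ 0<t\le r.$$
In the $C^1$ case take $U=\{\omega\cdot e\ge\kappa\}$, with $e$ the inner normal, and use (6) and evenness. In the Lipschitz case take a small cap.

Let $\phi=|F-c|^2$ and $2\delta\le r$. For $|h|\le\delta$ with $h/|h|\in U$, telescope from $x$ to $x+\lceil\delta/|h|\rceil h\in\Omega_{\gamma\delta}$. This gives
$$\int_{\Omega\cap B(a,r)}\phi\le\int_{\Omega_{\gamma\delta}}\phi+\frac{2\delta}{|h|}\int_{\{y,\,y+h\in\Omega\}}|\phi(y+h)-\phi(y)|\,dy.$$
Average over these $h$, and use $D_{n,1}\phi\le2D_{n,1}F$ and (5). Finally cover $\partial\Omega$ by finitely many balls $B(a,r)$. The rest of $\Omega$ lies in $\Omega_{\gamma\delta}$ when $\delta$ is small. ∎

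## 4. Proof of Theorem A

Admissibility, applied to indicators, gives $\|1_E\|_X\le C|E|^\alpha$ for some $\alpha>0$. Summing over dyadic level sets, we get $L^p\subset X\subset L^1$ continuously for $p>1/\alpha$.

### Two general lemmas

**Lemma 3.** *Let $X\subset L^1(\Omega)$ be a Banach function space with $\|1_E\|_X\to0$ as $|E|\to0$. Then (C) follows from these two conditions:*

1. *For each $\varepsilon>0$ there are $s>0$ and $n_0$ such that $\|u\|_X\le\varepsilon\|D_nu\|_X$ whenever $n\ge n_0$, $0\le u\in X$ and $|\{u>0\}|\le s$.*
2. *Every sequence with $0\le F_n\le1$ and $\sup_n\|D_nF_n\|_1<\infty$ is relatively compact in $L^1$.*

*Proof.* Let $(f_n)$ be as in (C) and fix $\varepsilon$. Choose $\tau$ with $|\{|f_n|>\tau\}|\le s$ for all $n$. By condition 1, $f_n$ is within $C\varepsilon$ in $X$ of its truncation at $\pm\tau$ when $n\ge n_0$. By condition 2, the truncations are relatively compact in $L^1$. They are uniformly bounded, so the assumption on $\|1_E\|_X$ makes them relatively compact in $X$. Thus $(f_n)$ is totally bounded. ∎

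The next lemma combines Maz'ya's truncation with the rearrangement argument of Martín, Milman and Pustylnik [12].

**Lemma 4.** *Suppose that $\int F^2\le\varepsilon\int D_n^+F$ whenever $0\le F\le1$ and $|\{F>0\}|\le s$. If $X$ is admissible, then $\|u\|_X\le C_X\varepsilon\|D_n^+u\|_X$ whenever $0\le u\in X$ and $|\{u>0\}|\le s$.*

*Proof.* Let $F_k=\min((2^{-k}u-1)_+,1)$ for $k\in\mathbb Z$. Then $u\le4\sum_k2^kF_k^2$.

If $2^k\ge u(x)$, then $D_n^+F_k(x)=0$. If $2^k<u(x)$, then
$$(F_k(x)-F_k(y))_+\le4\,\frac{(u(x)-u(y))_+}{u(x)}.$$
Indeed, for $2^k\ge u(x)/4$ this is the Lipschitz bound. For smaller $k$ the left side vanishes unless $u(y)<u(x)/2$. Hence $\sum_k2^kD_n^+F_k\le8D_n^+u$, and
$$\int u\le32\varepsilon\int D_n^+u.$$

Let $G=D_n^+u$ and $u^{**}(t)=t^{-1}\int_0^tu^*$. Apply the last inequality to $(u-u^*(t))_+$. Since $D_n^+(u-\tau)_+\le1_{\{u>\tau\}}G$, we get $u^{**}-u^*\le32\varepsilon G^{**}$ on $(0,\infty)$. Now $-t(u^{**})'=u^{**}-u^*$, so
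$$u^{**}(t)\le u^{**}(bt)+32\varepsilon(\log b)\,G^{**}(t).$$
Rearrangement-invariant norms respect such majorization [1, Chapter 2, Theorem 4.6]. Therefore $\|u\|_X\le\vartheta\|u\|_X+32\varepsilon(\log b)\|G\|_X$. ∎

### Sufficiency

By a *standard cover* of a compact set $K\subset\Omega$ we mean the balls $B_i$ of radius $r$ centred at a maximal $r$-separated subset of $K$. For small $r$, the balls $LB_i$ lie in $\Omega$ and have overlap at most $C(N,L)$. We also use that
$$\int_SF^2\le2\int_S|F-F_S|^2\quad\text{if $F$ vanishes on at least half of }S.\tag{7}$$

**Suppose $\Lambda_q=\infty$.** Let $A$ be large and take a small $\delta\le A^{-1/q}$. Take a standard cover of $\Omega_{\gamma\delta}$ to which Proposition 1 applies. Let $0\le F\le1$ with $|\{F>0\}|\le|B_i|/2$. Lemma 2, (7) and Proposition 1 give, for large $n$,
$$\int_\Omega F^2\le CA^{-1/q}\int_\Omega D_n^+F,$$
with $C$ independent of $A$. Lemma 4 yields condition 1 of Lemma 3.

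Now let $F_n$ be as in condition 2. Split $\Omega_{\gamma\delta}$ into disjoint sets $E_i\subset B_i$. For large $n$, Proposition 1 gives
$$\Big\|F_n-\sum_i(F_n)_{B_i}1_{E_i}\Big\|_2^2\le CA^{-1/q}+|\Omega\setminus\Omega_{\gamma\delta}|.$$
The approximants lie in a bounded finite-dimensional set, and the right side can be made arbitrarily small. So condition 2 holds, and (C) follows.

**Suppose $\Lambda_q>0$.** Fix $A<\Lambda_q$, a small $\delta$, and a compact connected set $K$ with $\Omega_{\gamma\delta}\subset K\subset\Omega$. Apply Proposition 1 to a fine standard cover of $K$, and compare averages on overlapping balls. With $c=F_{B_1}$ we obtain $\int_K|F-c|^2\le C\int D_n^+F$, where $C$ is independent of $F$ and of large $n$.

By Lemma 2 and (7), the hypothesis of Lemma 4 holds with $s=|\Omega|/2$ and some finite $\varepsilon$. Apply that lemma to $(f-m)_+$ and $(m-f)_+$, where $m$ is a median of $f$. This gives $\|f-m\|_X\le C\|D_nf\|_X$. Since $|f_\Omega-m|\le C\|f-m\|_X$, (P) follows.

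### Necessity

This part also holds for $q=1$. Suppose $\Lambda_q<\infty$. Choose $n_k\uparrow\infty$ and finitely supported probability measures $\mu_k$ on $\{|\xi|\ge k\}$ with
$$\int\Big(\int v_\xi^2\,d\mu_k\Big)^{q/2}d\rho_{n_k}\le\Lambda_q+1/k.$$
With independent standard Gaussians $g_\xi,g_\xi'$, put
$$G_k(x)=\sum_\xi\mu_k(\{\xi\})^{1/2}\big(g_\xi\cos\xi\cdot x+g'_\xi\sin\xi\cdot x\big).$$
Then $G_k(x)$ is a standard Gaussian, and $(G_k(x+h)-G_k(x))/|h|$ has variance $\int v_\xi(h)^2d\mu_k$.

Fix $p\ge\max(q,2)$ with $L^p\subset X$. Minkowski's inequality gives
$$\mathbb E\|G_k\|_p^p\le C,\qquad\mathbb E\|D_{n_k}G_k\|_p^p\le C(\Lambda_q+1/k)^{p/q}.$$
The Paley–Zygmund inequality gives $\mathbb P(\|G_k\|_1\ge c)\ge c$. For an orthonormal basis $(\phi_j)$ of $L^2(\Omega)$, the Riemann–Lebesgue lemma gives
$$\mathbb E\sum_j2^{-j}|\langle G_k,\phi_j\rangle|^2=\sum_j2^{-j}\int|\hat\phi_j|^2\,d\mu_k\to0.$$
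By Markov's inequality we can therefore select realizations $f_k$ with
$$\|f_k\|_1\ge c,\qquad\|f_k\|_p\le C,\qquad\|D_{n_k}f_k\|_p\le C(\Lambda_q+1/k)^{1/q},\qquad f_k\rightharpoonup0\text{ in }L^2.$$
No subsequence converges in $L^1$. Using the zero function for the remaining indices $n$, we see that (C) fails. If $\Lambda_q=0$, then (P) fails too, because $(f_k)_\Omega\to0$. ∎

## 5. Proof of Theorem B

Since $D_{n,1}\le D_{n,q}$, we may take $q=1$.

As $\Omega$ is Lipschitz, there are $\theta\in(0,1)$ and $r_0>0$ with the following property. Each $a\in\Omega$ has a unit vector $e_a$ such that
$$B(x+te_a,\theta t)\subset\Omega\qquad\text{for }x\in\Omega\cap B(a,r_0),\ 0<t\le r_0.$$
Let $U_a=\{\omega\in S^{N-1}:|\omega-e_a|<\theta\}$.

The key fact is that jumps of a single length $t$ control oscillation at every scale, including scales far below $t$. The reason is that two nearby points have a common neighbour at distance $t$.

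**Lemma 5.** *There are $C,L$, depending only on $N,\theta$, such that the following holds. If $B=B(a,r)$, $LB\subset\Omega$, $Lr\le r_0$ and $0<t\le r_0$, then every $f\in L^1(\Omega)$ satisfies*
$$\int_B|f-f_B|\le C\max(1,r/t)\int_{LB}\int_{U_a}|f(x+t\omega)-f(x)|\,d\omega\,dx.$$

*Proof.* Write $e=e_a$ and choose a unit vector $e^\perp\perp e$. Let $m=2+16/\theta$ and $K=B(mre^\perp,2r)$. Every $z\in K$ satisfies $|z\cdot e|\le\theta|z|/8$.

First let $t\ge t_0:=4(m+2)r/\theta$. Choose $z$ uniformly in $B(0,(m+2)r)$, and then $y$ uniformly on the unit sphere of $z^\perp$. Put
$$\omega_\pm=\sqrt{1-\frac{|z|^2}{4t^2}}\;y\pm\frac z{2t}.$$
By rotation invariance, each of $\omega_\pm$ is uniform on $S^{N-1}$. Moreover $x+t\omega_+=x+z+t\omega_-$ and $|\omega_\pm-y|\le\theta/4$.

If $z\in K$, the unit sphere of $z^\perp$ contains a point within $\theta/4$ of $e$. So, given $z\in K$, both $\omega_\pm$ lie in $U_a$ with probability at least $c(N,\theta)>0$. On that event,
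$$|f(x)-f(x+z)|\le|f(x+t\omega_+)-f(x)|+|f(x+z+t\omega_-)-f(x+z)|.$$
Integrate over $x\in B$, enlarge the domain to $(m+3)B$ on the right, and take expectations. This gives
$$\frac1{|K|}\int_K\int_B|f(x)-f(x+z)|\,dx\,dz\le C\int_{(m+3)B}\int_{U_a}|f(x+t\omega)-f(x)|\,d\omega\,dx.$$
For $x\in B$, the set $x+K$ contains the fixed ball $B(a+mre^\perp,r)$. So the left side is at least $c\int_B|f-f_B|$.

If $t<t_0$, apply this to $kt$ with $k=\lceil t_0/t\rceil$, and split each jump into $k$ jumps of length $t$. The value $L=m+3+8(m+2)/\theta$ suffices. ∎

Let $\delta\le r_0/L$, and let $n$ be so large that $\rho_n(|h|\le\delta)\ge1/2$. For $r,t\le\delta$ we have $\max(1,r/t)\le\delta/t$. Averaging Lemma 5 over $t=|h|\le\delta$ gives
$$\int_B|f-f_B|\le C\delta\int_{LB}D_nf\qquad\text{for all balls of radius at most $\delta$ with }LB\subset\Omega.\tag{8}$$
Standard covers now give condition 2 of Lemma 3, as in Section 4.

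For condition 1 we use a Gustin-type boxing argument. Let $s=\frac14|B(0,\theta\delta/L)|$, and let $E\subset\Omega$ have $|E|\le s$. For a density point $x\in E$, consider the balls $B(x+te_x,\theta t/L)$ with $0<t\le\delta$. Their $L$-fold dilates lie in $\Omega$. The density of $E$ in them tends to $1$ as $t\to0$ and is less than $1/2$ at $t=\delta$. So it equals $1/2$ for some $t$. For that $t$ and $Q_x=B(x,2t)$, (8) gives
$$|Q_x|\le C\delta\int_{Q_x\cap\Omega}D_n1_E.$$
By Vitali's lemma, select disjoint balls $Q_j$ among these such that the $5Q_j$ cover almost all of $E$. For every $w\ge0$,
$$\int_Ew\le C\sum_j|Q_j|\inf_{Q_j}Mw\le C\delta\int_\Omega(D_n1_E)\,Mw.$$

Since $q=1$, we have $D_nu=\int_0^\infty D_n1_{\{u>\tau\}}\,d\tau$ for $u\ge0$. Hence $\int uw\le C\delta\int(D_nu)Mw$ whenever $|\{u>0\}|\le s$. Take the supremum over $\|w\|_{X'}\le1$ and use $X=X''$. We obtain
$$\|u\|_X\le C\delta\|D_nu\|_X,\tag{9}$$
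which is condition 1.

Let $Q\supset\Omega$ be a cube. Then $\int_QMw\le C$ on the unit ball of $X'$. Stein's inequality [16] states that $\int_Qw\log^+(w/w_Q)\le C\int_QMw$ for $w\ge0$. So this unit ball is uniformly integrable on $Q$, which means that $\|1_E\|_X\to0$ as $|E|\to0$, $E\subset\Omega$. Lemma 3 now proves (C).

For (P), fix $\delta$ and a compact connected $K\subset\Omega$ with $|\Omega\setminus K|\le s/2$. Chaining (8) gives $\int_K|f-c|\le C_1\|D_nf\|_1$ for a suitable constant $c$. With $\tau=2C_1\|D_nf\|_1/s$, we can apply (9) to $u=(|f-c|-\tau)_+$. Therefore
$$\|f-c\|_X\le\tau\|1_\Omega\|_X+C\|D_nf\|_X\le C\|D_nf\|_X,$$
and (P) follows. ∎

**Remark.** The hypothesis of [11] implies ours. Suppose $M$ is bounded on $(X^{1/r})'$ with $r>1$. The adjoints of the linearizations of $M$ are uniformly bounded on $L^r(w)$ for $w\in A_1\subset A_r$. By Rubio de Francia's algorithm they are uniformly bounded on $X$. By duality, $M$ is bounded on $X'$.

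## 6. The endpoint $q=1$

Let $\varphi(v)=v/(1+\log^2v)$, with $\varphi(0)=0$, and put
$$\tilde\Lambda=\liminf_{n\to\infty,\ |\xi|\to\infty}\int\varphi(v_\xi)\,d\rho_n.$$

**Proposition 6.** *Let $q=1$, and let $\Omega$ and $X$ be as in Theorem A. Then*
$$\tilde\Lambda>0\Rightarrow\mathrm{(P)}\Rightarrow\Lambda_1>0,\qquad\qquad\tilde\Lambda=\infty\Rightarrow\mathrm{(C)}\Rightarrow\Lambda_1=\infty.$$

*Proof.* Necessity was proved in Section 4. For $0\le F\le1$ on a torus and $k\ge1$,
$$\sum_\xi|\hat F(\xi)|^2\,\frac{|e^{ik\xi\cdot h}-1|^2}{k|h|}\le\frac{\|F(\cdot+h)-F\|_1}{|h|}.$$
Take $k=k_j=\lceil2^j/|h|\rceil$ and sum over $j\in\mathbb Z$ with weights $(1+j^2)^{-1}$.

Suppose $\alpha=\operatorname{dist}(\xi\cdot h,2\pi\mathbb Z)>0$, and choose $j$ with $2^j\alpha/|h|\in(1/2,1]$. Then $k_j\alpha\in(1/2,1+\pi)$. So the fraction on the left is at least $cv_\xi(h)$ for this $j$, while $|j|\le C(1+|\log v_\xi(h)|)$. Hence
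$$\sum_\xi|\hat F(\xi)|^2\varphi(v_\xi(h))\le C\,\frac{\|F(\cdot+h)-F\|_1}{|h|}.$$
Integrated against $\rho'$, this replaces Theorem C in Proposition 1. Since $\varphi(v)\le v$, both (6) and the restriction to $|h|\le\delta$ work as before. The rest of the proof is unchanged. ∎

The finite analogue concerns sparsest cuts. Let $\Gamma\neq\{0\}$ be a finite abelian group and $\nu$ an even weight supported on $d$ elements. With $|\cdot|$ the normalized counting measure, put
$$\mathfrak h=\min_{0<|E|\le1/2}\sum_s\nu(s)\frac{|E\setminus(E+s)|}{|E|},\qquad\mathfrak m=\min_{\chi\ne1}\sum_s\nu(s)|\chi(s)-1|.$$

**Proposition 7.** *We have $\ \mathfrak h\le\mathfrak m\le C\log(2d)\,\mathfrak h$, with $C$ absolute.*

*Proof.* Let $E$ be the preimage under $\chi\ne1$ of a uniformly random half-circle. Almost surely $1/3\le|E|\le2/3$, and $\mathbb E|E\setminus(E+s)|\le|\chi(s)-1|/4$. Using $E$ or its complement gives $\mathfrak h\le\mathfrak m$.

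Conversely, let $E$ be optimal and put $\Delta(s)=|E\setminus(E+s)|/|E|$. Choose $\chi\ne1$ with probability proportional to $|\hat1_E(\chi)|^2$. Then $\mathbb E|\chi(s)^k-1|^2\le4\Delta(ks)\le4k\Delta(s)$. If $|\chi(s)-1|>t$, the average of $|\chi(s)^k-1|^2$ over $1\le k\le\lceil4/t\rceil$ is at least $1$. Hence $\mathbb P(|\chi(s)-1|>t)\le24\Delta(s)/t$.

So $Y_s=\nu(s)|\chi(s)-1|$ satisfies $\mathbb P(Y_s>t)\le\alpha_s/t$, where $\sum_s\alpha_s=\alpha:=24\mathfrak h$. If $\alpha=0$ we are done. Otherwise, all $Y_s$ are at most $2\alpha$ with probability at least $1/2$, and
$$\mathbb E\sum_s\min(Y_s,2\alpha)\le\sum_s\big(\alpha/d+\alpha_s\log(2d)\big)=\alpha\big(1+\log(2d)\big).$$
By Markov's inequality, some $\chi\neq1$ has $\sum_sY_s\le3\alpha(1+\log(2d))$. ∎

Thus the best half-circle cut of a character, which can be found in polynomial time, is within a factor $O(\log 2d)$ of optimal. Cayley graphs with polynomially bounded weights have constant-factor Cayley cut sparsifiers with $O(\log^5|\Gamma|)$ generators [6]. For such graphs the factor is therefore also $O(\log\log|\Gamma|)$. The polynomial-time bounds I know of for this class are $O(\sqrt d)$ [13] and $O(\sqrt{\log|\Gamma|})$ [3]; see [5] for recent work.

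## 7. Examples and sharpness

In Examples 2 and 3 we specify a measure $\nu_n$ on $(0,\infty)$. The kernel $\rho_n$ is the even symmetrization of $|h|^q\nu_n$, normalized to have mass one. The normalizing factor tends to $1$.

**1. All three regimes occur.** Let $N=1$, $1<q\le2$, $a>0$ and $\varepsilon=1/n$. Take
$$\rho_n=(1-\varepsilon^a)\tfrac12(\delta_\varepsilon+\delta_{-\varepsilon})+\varepsilon^a\,\mathrm{Unif}[-\varepsilon,\varepsilon].$$
For large $n$, the integral in (1) is at least $c|\xi|^q$ when $|\xi|\le1/\varepsilon$, and at least $c\varepsilon^{a-q}$ otherwise. At $\xi=2\pi/\varepsilon$ it is at most $C\varepsilon^{a-q}$. So (C) holds exactly when $q>a$, and (P) holds exactly when $q\ge a$.

**2. Plane waves do not suffice for $q>2$.** Let $\varepsilon=2^{-n}$ and $A=n^\alpha$, with $0<\alpha<q/2-1$. Take
$$\nu_n=\varepsilon^{-q}\delta_\varepsilon+A\sum_{j=1}^n\delta_{h_j}+A\,\mathrm{Unif}(0,2^{-n}\varepsilon),\qquad h_j=2^{-j}\varepsilon.$$
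The three terms handle, respectively, the ranges $|\xi|\le1/\varepsilon$, $\ 1/\varepsilon<|\xi|\le2^n/\varepsilon$ and $|\xi|>2^n/\varepsilon$. In the middle range choose $j$ with $|\xi|2^{-j}\varepsilon\in(1/2,1]$. We get $\int v_\xi^q\,d\rho_n\ge c\min(|\xi|^q,A)$, so the right side of (1) is infinite.

Now let $\mu$ be uniform on $\{2\pi2^i/\varepsilon:0\le i<n\}$. Then $\int|e^{i\xi h}-1|^2d\mu$ vanishes at $h=\varepsilon$ and is at most $C/n$ on the rest of the support. For fixed $R$, this gives $\lambda_n(R)\le CAn^{1-q/2}\to0$. So $\Lambda_q=0$, and both (C) and (P) fail.

**3. Theorem A fails in weighted spaces.** Let $1<q\le2$, $\Omega=(-1,1)$ and $X=L^q(|x|^{-1/2}dx)$. Use the same formula for $\nu_n$, now with $\varepsilon=n^{-3}$, $A=\sqrt n$ and $h_j=(j+1+2^{-j})\varepsilon$. In the middle range of frequencies use
$$|e^{i\xi2^{-j}\varepsilon}-1|\le|e^{i\xi h_j}-1|+(n+1)|e^{i\xi\varepsilon}-1|.$$
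This shows that $\Lambda_q=\infty$.

Let $r=2^{-n/2}$ and $S=\{0,\pm\varepsilon,\pm h_1,\dots,\pm h_n\}$. Put $f_n(x)=\sum_{a\in S}(1-|x-a|/r)_+$. On $|x|<\varepsilon/4$ the atoms contribute nothing to $D_nf_n$, and $D_nf_n\le o(1)\,1_{|x|\le2r}$ there. The rest of $\Omega$ contributes at most $n^Cr$ to $\|D_nf_n\|_X^q$. Thus
$$\|D_nf_n\|_X^q=o(r^{1/2}),\qquad\|f_n\|_X^q\ge cr^{1/2},\qquad\|f_n\|_1\le Cnr.$$
Both (C) and (P) fail, although the weight is in $A_1$.

**4. Corners matter.** Let $N=q=2$, and let $\rho_n$ be uniform on $\{\pm te_i:1/n\le t\le2/n,\ i=1,2\}$. The integral in (1) is at least $c\min(|\xi|,n)^2$, so $\Lambda_2=\infty$. Suppose $\Omega$ coincides near $0$ with the cone $\{x_2/2<x_1<2x_2\}$. For large $n$, the indicator of $\Omega\cap B(0,1/(10n))$ has zero energy. So the extra hypothesis for Lipschitz domains in Theorem A cannot be dropped.
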